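\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GKdim}{GKdim}
\numberwithin{equation}{section}

\title{Walks, subwords and the Gelfand--Kirillov dimension\\ of Hecke--Kiselman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiertel expressed the Gelfand--Kirillov dimension of the Hecke--Kiselman algebra of an oriented graph, whenever it is finite, in terms of the cycles and paths of the graph. We give a short proof of this formula directly from the defining relations, with no Gr\"obner bases, normal form theorems or automata. The upper bound holds because consecutive vertices of a cycle alternate in a shortest word, apart from a bounded number of interruptions. The lower bound holds because the relations do not change the set of walks that a word contains as subwords.
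\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple oriented graph with vertex set $V$. Thus $\Theta$ has no loops, and two vertices are joined by at most one arrow. The Hecke--Kiselman monoid $\HK_\Theta$ of Ganyushkin and Mazorchuk \cite{GM} has generating set $V$ and relations
\begin{itemize}
\item[(i)] $xx=x$ for every $x\in V$,
\item[(ii)] $xy=yx$ if no arrow joins $x$ and $y$,
\item[(iii)] $xyx=yxy=xy$ if $x\to y$.
\end{itemize}
We write $A_\Theta$ for its monoid algebra over an arbitrary field.

These monoids are quotients of $0$--Hecke monoids and include Kiselman's semigroups \cite{KM}. M\k{e}cel and Okni\'nski \cite{MO1} showed that $\GKdim A_\Theta$ is finite exactly when
\begin{equation}\label{hyp}
\text{no two different cycles of $\Theta$ are joined by an oriented path of length $\geqslant 0$.}
\end{equation}
Here and below, cycles are simple and oriented. Wiertel \cite{W} then found the value of the dimension for all such graphs. Her proof, the only one we know of, uses the Gr\"obner basis and the automaton property of $A_\Theta$ from \cite{MO2}, a structure theorem for regular languages of polynomial density, and the description of the reduced words of a cycle from \cite{OW}.

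Our aim is to prove her formula, Theorem~\ref{main} below, without any of these tools. The proof is self-contained. In particular, we assume neither the criterion of \cite{MO1} nor the known case of a single cycle.

We keep from \cite{W} the bound on the number of occurrences of a vertex lying on no cycle, and the idea of inserting powers of cycles into a fixed word in such vertices. Two observations do the remaining work. First, an alternation property of shortest words lets us count them without classifying them. Second, the walks contained in a word as subwords depend only on its image in $\HK_\Theta$. This lets us read off the inserted exponents, so we never have to check that a word is reduced, and a Zimin word \cite{Z} can serve as the fixed word for every graph.

We have not seen the second observation stated before. It is close in spirit to the linear representations in \cite[Section~3.2]{GM} and to the update systems of \cite{CD}. Subwords were used in \cite{AVZ} to describe identities of Kiselman's semigroups, and a doubling construction like Zimin's gives the longest canonical words in \cite{KM}.

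\section{Preliminaries}

All words are over the alphabet $V$, and $u\equiv v$ means that $u$ and $v$ represent the same element of $\HK_\Theta$. A \emph{subword} of $w$ is obtained by deleting any letters of $w$, while a \emph{factor} consists of consecutive letters. We write $|w|$ for the length of $w$ and $|w|_x$ for the number of occurrences of $x$ in $w$. For $Y\subseteq V$, the \emph{projection} $\pi_Y(w)$ is obtained by deleting all letters outside $Y$. A word $w$ is \emph{shortest} if $v\equiv w$ implies $|v|\geqslant|w|$.

If $x\to y$, then $x$ is an \emph{in-neighbour} of $y$, and $y$ is an \emph{out-neighbour} of $x$. A \emph{walk} is a word $x_1\cdots x_s$ with $s\geqslant1$ and $x_1\to\cdots\to x_s$. It is a \emph{path} if its letters are distinct. A single letter is a path, of length $0$ in the graph.

Let $\gamma(n)$ be the number of elements of $\HK_\Theta$ represented by words of length at most $n$. By definition (see \cite{KL}),
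\[
\GKdim A_\Theta=\limsup_{n\to\infty}\frac{\log\gamma(n)}{\log n}.
\]

We need three facts about words, valid for every $\Theta$. The first is well known \cite{AD,KM,MO2}, and the second is the projection lemma for partially commuting letters \cite{CP}. We include their proofs.

\begin{lemma}\label{between}
In a shortest word, an in-neighbour and an out-neighbour of $t$ occur between any two occurrences of a letter $t$.
\end{lemma}

\begin{proof}
If $y$ is not an in-neighbour of $t$, the relations give $tyt\equiv ty$. For such $y$, the equality $tvt\equiv tv$ implies
\[
tvyt\equiv tvtyt\equiv tvty\equiv tvy .
\]
Starting from $tt\equiv t$, we get by induction that $tvt\equiv tv$ whenever $v$ contains no in-neighbour of $t$. Symmetrically, $tvt\equiv vt$ whenever $v$ contains no out-neighbour of $t$. In neither case can $tvt$ be a factor of a shortest word.
\end{proof}

\begin{lemma}\label{projection}
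If $\pi_{\{x,y\}}(u)=\pi_{\{x,y\}}(v)$ whenever $x=y$ or $x\to y$, then $u\equiv v$.
\end{lemma}

\begin{proof}
Each letter occurs equally often in $u$ and $v$. We use induction on their common length. Let $u=tu'$, and write $v=v_1tv_2$ with $|v_1|_t=0$. If an arrow joins $t$ and $y$, then $\pi_{\{t,y\}}(v)=\pi_{\{t,y\}}(u)$ begins with $t$, so $y$ does not occur in $v_1$. Hence $v\equiv tv_1v_2$ by (ii). The words $u'$ and $v_1v_2$ again satisfy the hypothesis, so $u'\equiv v_1v_2$.
\end{proof}

\begin{lemma}\label{walks}
If $u\equiv v$, then $u$ and $v$ contain the same walks as subwords.
\end{lemma}

\begin{proof}
This is true for the sides of each defining relation. Indeed, the only walk they contain is $x$ in (i), the walks are $x,y$ in (ii), and they are $x,y,xy$ in (iii). In general we may assume that $u=paq$ and $v=pbq$, where $a$ and $b$ are sides of one relation. A walk contained in $u$ factors as $p'a'q'$, where $p',a',q'$ are subwords of $p,a,q$. The factor $a'$ is empty or a walk, so it is also a subword of $b$. Thus $p'a'q'$ is a subword of $v$.
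\end{proof}

\section{The main result}

From now on $\Theta$ satisfies \eqref{hyp}. Let $C_1,\ldots,C_k$, with $k\geqslant0$, be its cycles, and let $\mathcal A_j$ be the set of vertices outside $C_j$ that are joined to $C_j$ by an arrow. By \eqref{hyp}, the cycles are disjoint and no arrow joins two of them. No cycle has a chord, since a chord would give a second cycle meeting the first. So $\mathcal A_j$ consists of \emph{non-cycle vertices}, that is, vertices lying on no cycle. Outside $\mathcal A_j$, a vertex of $C_j$ has just one in-neighbour and one out-neighbour, namely its predecessor and its successor on $C_j$.

Let $U$ be the set of non-cycle vertices from which a cycle can be reached, and let $D$ be the set of the other non-cycle vertices. A vertex $x\in U$ cannot be reached from a cycle: by \eqref{hyp}, this would have to be the same cycle that $x$ reaches, so $x$ would lie on a closed walk and hence on a cycle. Therefore a walk ending in $U$ lies in $U$. Clearly a walk starting in $D$ lies in $D$. Such walks meet no cycle, so they are paths. Note also that arrows between $\mathcal A_j\cap U$ and $C_j$ point towards $C_j$, and arrows between $\mathcal A_j\cap D$ and $C_j$ point away from it.

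Let $\mathcal P_x$ be the set of paths ending at $x$ if $x\in U$, and the set of paths starting at $x$ if $x\in D$. Put $k_x=|\mathcal P_x|$. Removing $x$ from these paths gives
\begin{equation}\label{recursion}
k_x=1+\sum_{y\to x}k_y\quad(x\in U),\qquad\qquad
k_x=1+\sum_{x\to y}k_y\quad(x\in D).
\end{equation}
Finally, set
\[
d_j=1+\sum_{x\in\mathcal A_j}k_x,\qquad d=d_1+\cdots+d_k .
\]
We begin with the upper bound.

\begin{lemma}\label{upper}
We have $\gamma(n)=O(n^d)$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest word with $|w|\leqslant n$. By Lemma~\ref{between}, every vertex $x$ satisfies
\[
|w|_x\leqslant1+\sum_{y\to x}|w|_y\qquad\text{and}\qquad |w|_x\leqslant1+\sum_{x\to y}|w|_y .
\]
By \eqref{recursion} and induction on $k_x$, it follows that $|w|_x\leqslant k_x$ for all $x\in U\cup D$. So the number of possibilities for $\pi_{U\cup D}(w)$ is bounded independently of $n$. Moreover, for each $j$, removing the letters of $\mathcal A_j$ cuts $w$ into at most $d_j$ factors, possibly empty. Call them the \emph{$j$-pieces} of $w$.

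Let $u$ be a $j$-piece and $s\to t$ an arrow of $C_j$. The only out-neighbour of $s$ that can occur in $u$ is $t$, and the only in-neighbour of $t$ that can occur in $u$ is $s$. By Lemma~\ref{between}, \emph{the letters $s$ and $t$ alternate in $u$}. Hence, once $|u|_s$ is given, there are at most four possibilities for $\pi_{\{s,t\}}(u)$, according to whether it begins with $t$ and whether it ends with $t$. Each of them determines $|u|_t$. Going once around $C_j$, we find at most $4^{|V|}(n+1)$ possibilities for the list of projections of $u$ onto the arrows of $C_j$.

Record $\pi_{U\cup D}(w)$ and, for every $j$, the lists of the successive $j$-pieces. There are at most $d$ pieces in all, so there are $O(n^d)$ possible records. The record gives $|w|_x$ for every $x$. It also gives $\pi_{\{x,y\}}(w)$ whenever an arrow joins $x$ and $y$, since up to symmetry there are only three cases.
\begin{itemize}
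\item If $x,y\in U\cup D$, read it from $\pi_{U\cup D}(w)$.
\item If the arrow belongs to $C_j$, concatenate the projections of the $j$-pieces.
\item If $x\in\mathcal A_j$ and $y$ lies on $C_j$, use the number of letters $y$ in each $j$-piece, together with the sequence $\pi_{\mathcal A_j}(w)$ of letters separating these pieces.
\end{itemize}
By Lemma~\ref{projection}, the record determines the element represented by $w$.
\end{proof}

For the lower bound we construct, in two steps, a family of words with $d$ parameters.

\medskip\noindent
{\bf Step 1.} List the non-cycle vertices as $y_1,\ldots,y_r$ so that $k_{y_1}\geqslant\cdots\geqslant k_{y_r}$. Let $Z_0$ be the empty word, and put
\[
Z_i=Z_{i-1}\,y_i\,Z_{i-1},\qquad Z=Z_r .
\]
The Zimin word $Z$ is a palindrome of length $2^r-1$. For $i_1>\cdots>i_s$, the shortest prefix of $Z$ containing $y_{i_1}\cdots y_{i_s}$ as a subword has length
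\begin{equation}\label{binary}
2^{i_1-1}+\cdots+2^{i_s-1}.
\end{equation}
This follows by induction on $r$. If $i_1<r$, the subword already occurs in the prefix $Z_{r-1}$. If $i_1=r$, it must start at the only $y_r$, in position $2^{r-1}$, and continue in the second copy of $Z_{r-1}$.

We assign a position in $Z$ to each path $P\in\mathcal P_x$. If $x\in U$, take the last position of the shortest prefix containing $P$ as a subword. If $x\in D$, take the first position of the shortest suffix containing $P$ as a subword. By \eqref{recursion}, the indices of the letters of $P$ strictly decrease when $P$ is read forwards in the first case, and backwards in the second. So \eqref{binary} and the symmetry of $Z$ show that the position exists. By uniqueness of binary expansions, different paths in $\mathcal P_x$ get different positions. All these positions carry the letter $x$, so paths belonging to different vertices get different positions too.

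\medskip\noindent
{\bf Step 2.} For each $j$, the paths in $\bigcup_{x\in\mathcal A_j}\mathcal P_x$ thus give $d_j-1$ different positions in $Z$. Call them the \emph{$j$-marks}, and number them from left to right. Let $c_j$ be a path that goes once through all vertices of $C_j$. Take a tuple
\[
\mathbf m=(m_{j,i}:1\leqslant j\leqslant k,\ 0\leqslant i<d_j)
\]
of $d$ non-negative integers. Form the word $w(\mathbf m)$ from $Z$ by inserting, for every $j$, the power $c_j^{m_{j,0}}$ at the beginning and the power $c_j^{m_{j,i}}$ directly after the $i$-th $j$-mark. Powers inserted in the same place are written in increasing order of $j$.

\begin{lemma}\label{lower}
The element of $\HK_\Theta$ represented by $w(\mathbf m)$ determines $\mathbf m$. Consequently, there is $\alpha>0$ such that $\gamma(n)\geqslant\alpha n^d$ for all $n\geqslant1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{walks}, it suffices to recover $\mathbf m$ from the set of walks that are subwords of $w=w(\mathbf m)$. Fix $j$, and write $c=c_j=t_1\cdots t_\ell$ and
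\[
M_i=m_{j,0}+\cdots+m_{j,i-1}\quad(1\leqslant i\leqslant d_j),\qquad M=M_{d_j}.
\]
Below, $e$ ranges over the positive integers. The projection of $w$ onto the vertices of $C_j$ is $c^M$. So the walk $c^e$ is a subword of $w$ if and only if $e\leqslant M$. This recovers $M$.

Now let $1\leqslant i<d_j$, and let $P\in\mathcal P_x$ be the path that gives the $i$-th $j$-mark. In $w$, the letters of $C_j$ spell $c^{M_i}$ before the marked letter and $c^{M-M_i}$ after it.

Suppose that $x\in U$, and choose an arrow $x\to t_a$. Only cycle vertices were inserted into $Z$, so the shortest prefix of $w$ containing $P$ still ends at the marked letter. Hence the walk
\[
P\,t_a\cdots t_\ell\,c^{e-1}
\]
is a subword of $w$ if and only if $t_a\cdots t_\ell\,c^{e-1}$ is a subword of $c^{M-M_i}$, that is, if and only if $e\leqslant M-M_i$.

Suppose that $x\in D$, and choose an arrow $t_a\to x$. The shortest suffix of $w$ containing $P$ starts at the marked letter. Hence the walk
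\[
c^{e-1}\,t_1\cdots t_a\,P
\]
is a subword of $w$ if and only if $e\leqslant M_i$.

In both cases we recover $M_i$. The partial sums $M_1,\ldots,M_{d_j}$ determine all $m_{j,i}$, which proves the first claim.

If all entries of $\mathbf m$ are at most $N$, then $|w(\mathbf m)|\leqslant2^r+d|V|N$. Therefore $\gamma(2^r+d|V|N)\geqslant(N+1)^d$ for every $N\geqslant0$. Since $\gamma$ is positive and non-decreasing, the second claim follows.
\end{proof}

Lemmas~\ref{upper} and~\ref{lower} together give Wiertel's formula, along with the exact order of growth.

\begin{theorem}\label{main}
Let $\Theta$ be a finite simple oriented graph with cycles $C_1,\ldots,C_k$, no two of which are joined by an oriented path of length $\geqslant0$. Let $\mathcal A_j$ be the set of vertices outside $C_j$ joined to $C_j$ by an arrow. For $x\in\mathcal A_j$, let $k_x$ count the oriented paths of length $\geqslant0$ in $\Theta$ that start at $x$ if there is an arrow from $C_j$ to $x$, and those that end at $x$ otherwise. Then, over any field,
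\[
\GKdim A_\Theta=d=\sum_{j=1}^k\Bigl(1+\sum_{x\in\mathcal A_j}k_x\Bigr).
\]
More precisely, there are $\alpha,\beta>0$ such that $\alpha n^d\leqslant\gamma(n)\leqslant\beta n^d$ for all $n\geqslant1$. In particular, if $\Theta$ has no cycles, then $\HK_\Theta$ is finite and $\GKdim A_\Theta=0$.
\end{theorem}

\section{An example}

Let $\Theta$ consist of the cycle $t_1\to t_2\to t_3\to t_1$ and the two paths
\[
y_3\to y_1\to t_1,\qquad t_3\to y_2\to y_4 .
\]
Here $U=\{y_1,y_3\}$, $D=\{y_2,y_4\}$ and $\mathcal A_1=\{y_1,y_2\}$. We have $k_{y_1}=k_{y_2}=2$ and $k_{y_3}=k_{y_4}=1$, so $\GKdim A_\Theta=1+2+2=5$.

The paths $y_1$, $y_3y_1$, $y_2y_4$ and $y_2$ mark the positions $1$, $5$, $6$ and $14$ of $Z_4$. With $c=t_1t_2t_3$ and the marks underlined, Step~2 gives
\[
w(\mathbf m)=c^{m_0}\,\underline{y_1}\,c^{m_1}\,y_2y_1y_3\underline{y_1}\,c^{m_2}\,\underline{y_2}\,c^{m_3}\,y_1y_4y_1y_2y_1y_3y_1\underline{y_2}\,c^{m_4}\,y_1 .
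\]
This word is not shortest, since the source $y_3$ occurs twice, but Lemma~\ref{walks} applies to it all the same. The five exponents are recovered from five families of walks:
\[
\begin{array}{c|l}
\text{walk}&\text{is a subword of $w(\mathbf m)$ exactly when}\\\hline
c^e& e\leqslant m_0+m_1+m_2+m_3+m_4\\
y_1c^e& e\leqslant m_1+m_2+m_3+m_4\\
y_3y_1c^e& e\leqslant m_2+m_3+m_4\\
c^ey_2y_4& e\leqslant m_0+m_1+m_2\\
c^ey_2& e\leqslant m_0+m_1+m_2+m_3
\end{array}
\]

\end{document}
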